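\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Approximating orbifold spectra using compact primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Farsi, Proctor, and Seaton that compare the Laplace spectrum of a closed orbifold, on functions or forms, with the spectrum of a domain in it and with the spectrum of a collapsing connected sum. The method is to choose primitives of exact forms by a compact operator that does not change as the metric degenerates. Each theorem then follows from one inequality and the min-max principle. For connected sums, we obtain convergence of the nonzero spectrum in every degree, with no perturbation of the metric on the summand that survives.
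\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Shrinking part of a closed Riemannian manifold is a standard way to move its spectrum toward that of a simpler space. Colin de Verdi\`ere \cite{CdV} showed that in dimension $n\geq 3$, shrinking the complement of a domain makes the eigenvalues on functions converge to the Neumann eigenvalues of the domain. Jammes \cite{Jammes} extended this to coexact $p$-forms with $p\leq (n-3)/2$. When one summand of a connected sum is shrunk to a point, the nonzero spectrum converges to that of the other summand. This was proved by Takahashi \cite{Takahashi} for functions and by Ann\'e and Takahashi \cite{AT} for forms; see \cite{BORS} for the rate of convergence on functions.

Farsi, Proctor, and Seaton \cite{FPS} took up these constructions for orbifolds, prompted by the question of whether the spectrum can distinguish a singular orbifold from a manifold. They proved the approximation theorem for domains \cite[Theorems 6.5 and 7.1]{FPS} and derived from it approximation theorems for connected sums \cite[Theorems 8.1, 8.4, and 8.7]{FPS}. As a consequence, singular orbifolds can approximate a manifold spectrally, and vice versa.

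Here we give shorter proofs of all of these statements. Theorem~\ref{thrm:Domain} treats domains, for functions and forms at once. Theorem~\ref{thrm:Sum} treats connected sums and gives more than \cite{FPS}, where the result for forms requires $p\leq(n-3)/2$ and a change of metric on both summands. Our result holds in all degrees, and the limit is the spectrum of the original metric. The only analytic input is the classical local regularity theory for $d+\delta$ on manifolds. No result of \cite{FPS} is used.

The proofs for domains in \cite{CdV,Jammes,FPS}, like the variant in \cite{CE}, pass through a discontinuous metric. They split the domain of its quadratic form by harmonic extension, estimate the pieces with trace inequalities, and apply two abstract perturbation theorems. The proof in \cite{AT} introduces a limit problem with Atiyah--Patodi--Singer boundary conditions. We replace these steps with one observation. An eigenvalue is bounded from below by exhibiting small primitives of exact forms, and being a primitive does not depend on the metric. So we may take the primitive of least norm for a \emph{fixed} metric and correct it by a closed form. The least primitive depends compactly on the given form, and hence cannot concentrate on a set of small volume.

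Several ingredients are borrowed. The description of the spectrum by primitives is due to Cheeger and Dodziuk \cite{Dodziuk}, and is also the starting point of \cite{Jammes}. The conformal metrics are those of \cite{CdV,Jammes}. Correcting primitives on an overlap is familiar from McGowan's lemma \cite{McGowan}, and scale-invariant extension into a small ball goes back to Rauch and Taylor \cite{RT}. The upper bounds are the usual test form arguments. A direct min-max treatment of a conformal collapse, for Steklov eigenvalues of functions, appears in \cite[Section 6]{Longa}. Our contribution is the pair of estimates \eqref{eq:KeyDomain} and \eqref{eq:KeySum} that give the lower bounds.

The paper is organized as follows. Section~\ref{sec:Laplacian} sets up the Laplacian on orbifolds with boundary and constructs the primitives. Section~\ref{sec:Domain} proves the theorem for domains, and Section~\ref{sec:Sums} proves the theorem for connected sums and gives its applications.

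\section{The Laplacian on orbifolds with boundary}
\label{sec:Laplacian}

As in \cite{FPS}, orbifolds are compact and oriented, and their boundaries, which may be empty, contain no singular points. Metrics are smooth unless we say otherwise. We write $\|\cdot\|$ for the $L^2$-norm and for operator norms, and $\|\cdot\|_X$ for the $L^2$-norm over a subset $X$. The letter $C$ denotes constants that do not depend on $\ve$ or on the forms being estimated.

\subsection{Sobolev spaces and regularity}

Let $K$ be an $n$-dimensional Riemannian orbifold. With $d$ taken in the sense of distributions, set
\[
W^p(K)=\{\theta\in L^2\Omega^p(K) \mid d\theta\in L^2\},\qquad
Z^p(K)=\{\theta\in W^p(K)\mid d\theta=0\}.
\]
Neither space depends on the metric. Let $d^*$ be the Hilbert space adjoint of $d$, and let $\delta$ be the formal adjoint. Let $H^1_N\Omega^p(K)$ and $H^1_D\Omega^p(K)$ consist of the $H^1$ forms whose normal, respectively tangential, part vanishes on $\partial K$.

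\begin{lemma}
\label{lem:Regularity}
We have $W^p(K)\cap\dom d^*=H^1_N\Omega^p(K)$. On this space $d^*=\delta$, the norm $\|\theta\|+\|d\theta\|+\|\delta\theta\|$ is equivalent to the $H^1$-norm, and the inclusion into $L^2$ is compact. If $\theta$ lies in this space and $d\theta,\delta\theta\in H^s$ for an integer $s\geq0$, then $\theta\in H^{s+1}$.
\end{lemma}
\begin{proof}
For compact manifolds with smooth boundary, this statement is the classical theory of Gaffney and Friedrichs together with Rellich's theorem; see \cite{Friedrichs}, \cite[Chapter 5, Section 9]{Taylor}, and \cite[Section 4]{BL}. Multiplication by a smooth function is bounded on each of the spaces involved and commutes with $d$ and $\delta$ up to terms of order zero. By a partition of unity and induction on $s$, we may therefore assume that $\theta$ is supported in a collar of $\partial K$ or in an interior chart. The collar is a manifold. In the chart, $\theta$ lifts to a compactly supported form on an open subset of $\R^n$, where interior regularity for $d+\delta$ and Rellich's theorem apply.
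\end{proof}

\subsection{The spectrum}

The operator $\Delta=dd^*+d^*d$ is thus the Laplacian with absolute boundary conditions, which are the Neumann conditions when $p=0$. Fix $p\leq n-1$. A form orthogonal to $Z^p(K)$ lies in $\ker d^*$, so $W^p(K)\cap Z^p(K)^\perp$ embeds compactly in $L^2$. Hence $Z^p(K)^\perp$ has an orthonormal basis of \emph{coexact eigenforms} $\varphi_1,\varphi_2,\ldots$, smooth by Lemma~\ref{lem:Regularity}, with eigenvalues $0<\mu_{p,1}\leq\mu_{p,2}\leq\cdots\to\infty$. Projection onto $Z^p(K)^\perp$ does not change $d\theta$, so the min-max principle reads
\begin{equation}
\label{eq:MinMax}
\mu_{p,k}=\min_Y\max_{0\neq\theta\in Y}\frac{\|d\theta\|^2}{\dist(\theta,Z^p(K))^2},
\end{equation}
where $Y\subset W^p(K)$ runs over the $k$-dimensional subspaces with $Y\cap Z^p(K)=0$. The nonzero eigenvalues $\lambda_{p,1}\leq\lambda_{p,2}\leq\cdots$ of $\Delta$ on $p$-forms are obtained by merging the lists $(\mu_{p,k})_k$ and $(\mu_{p-1,k})_k$, where the lists of degree $-1$ and $n$ are empty. If $K$ is closed, the Hodge star gives $\mu_{p,k}=\mu_{n-1-p,k}$.

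A merely continuous metric gives equivalent norms, so it also has coexact eigenforms, with eigenvalues given by \eqref{eq:MinMax}. By that formula the eigenvalues depend continuously on the metric in the $C^0$ topology. The duality above therefore persists for continuous metrics.

Define $G=G_K\colon L^2\Omega^{p+1}(K)\to L^2\Omega^p(K)$ by $G(d\varphi_k)=\varphi_k$ and by $G=0$ on the orthogonal complement of the $d\varphi_k$. The $d\varphi_k$ are orthogonal and have norms $\mu_{p,k}^{1/2}$. Hence $G$ is compact, and
\begin{equation}
\label{eq:Singular}
\|G\omega\|\leq\mu_{p,k}^{-1/2}\|\omega\|\qquad\text{if }\omega\perp d\varphi_1,\ldots,d\varphi_{k-1}.
\end{equation}
For $\theta\in W^p(K)$, the form $Gd\theta$ is the projection of $\theta$ onto $Z^p(K)^\perp$, that is, the primitive of $d\theta$ of least norm. In particular $d$ has closed range, and $Z^p(K)=dW^{p-1}(K)\oplus\ker\Delta$. By Lemma~\ref{lem:Regularity}, $G$ is bounded into $H^1$ and takes smooth exact forms to smooth forms, and $\ker\Delta$ is a finite-dimensional space of smooth forms. It follows that $Z^p(K)/dW^{p-1}(K)$ is the usual de Rham cohomology $H^p_{dR}(K)$.

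Compactness will enter as follows. If $S$ is a compact operator between $L^2$-spaces of forms, then
\begin{equation}
\label{eq:SmallSets}
\|\one_XS\|\to0\quad\text{and}\quad\|S\one_X\|\to0\qquad\text{as }\Vol(X)\to0.
\end{equation}
Indeed, multiplication by $\one_X$ tends strongly to zero, hence uniformly on compact sets. This gives the first limit, and the second follows by taking adjoints.

\subsection{Primitives with prescribed restriction}

A \emph{domain} $U\subset K$ is a compact $n$-dimensional suborbifold, each of whose boundary components lies in the interior of $K$ or is a component of $\partial K$. Let $R$ denote restriction to $U$. Let $E\colon H^1\Omega^p(U)\to H^1\Omega^p(K)$ be the usual bounded extension operator, given by reflection and cutoff in a collar. Set
\[
Z_0=R\,Z^p(K),\qquad s_p=\dim\operatorname{coker}\big(H^p_{dR}(K)\to H^p_{dR}(U)\big).
\]

\begin{lemma}
\label{lem:Primitive}
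The space $Z_0$ contains the exact $p$-forms on $U$ and is closed of codimension $s_p$ in $Z^p(U)$. There is a bounded linear map $F\colon Z_0\to Z^p(K)$ with $RF=1$. If $\theta\in W^p(K)$ and $\alpha\in R\theta+Z_0$, then
\begin{equation}
\label{eq:Primitive}
\theta'=Gd\theta+F(\alpha-RGd\theta)
\end{equation}
satisfies $d\theta'=d\theta$ and $R\theta'=\alpha$.
\end{lemma}
\begin{proof}
An exact form $\omega$ on $U$ is the restriction of $dEG_U\omega$. So $Z_0$ contains $dW^{p-1}(U)$, which is closed of finite codimension in $Z^p(U)$. This proves the first assertion, and the open mapping theorem then provides $F$. Since $\theta-Gd\theta$ is closed, $\alpha-RGd\theta$ lies in $Z_0$. Thus $\theta'$ is defined, and it has the stated properties.
\end{proof}

\subsection{The Hodge decomposition}

The decomposition of \cite[Theorem 4.4]{FPS}, which for manifolds is \cite[Theorem 2.4.2]{Schwarz}, is not needed below. We record it because it now takes only a few lines.

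\begin{proposition}
Let $\mathcal{E}^p=dH^1_D\Omega^{p-1}(K)$ and $\mathcal{C}^p=\delta H^1_N\Omega^{p+1}(K)$, and let $\mathcal{H}^p$ be the space of $H^1$ forms annihilated by $d$ and $\delta$. Then $L^2\Omega^p(K)$ is the orthogonal sum of $\mathcal{E}^p$, $\mathcal{C}^p$, and the $L^2$-closure of $\mathcal{H}^p$.
\end{proposition}
\begin{proof}
We have $\mathcal{C}^p=Z^p(K)^\perp$. Indeed, the range of $d^*$ is orthogonal to $Z^p(K)$, while $\sum a_k\varphi_k=d^*\beta$ for the closed form $\beta=\sum a_k\mu_{p,k}^{-1}d\varphi_k$, which lies in $H^1_N$ by Lemma~\ref{lem:Regularity}. Hence $\mathcal{E}^p=\star\,\mathcal{C}^{n-p}$ is a closed subspace of $Z^p(K)$, and the orthogonal complement of $\mathcal{E}^p\oplus\mathcal{C}^p$ is $\mathcal{N}=Z^p(K)\cap\star Z^{n-p}(K)$. The $\mathcal{C}^p$-component of a smooth form $\psi$ is $Gd\psi\in H^1$. Applying $\star$ shows that its $\mathcal{E}^p$-component is also in $H^1$. So the $\mathcal{N}$-components of smooth forms, which are dense in $\mathcal{N}$, lie in $\mathcal{N}\cap H^1=\mathcal{H}^p$.
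\end{proof}

\section{Approximating the spectrum of a domain}
\label{sec:Domain}

Let $U$ be a domain in a closed Riemannian orbifold $(O,g)$. Let $\nu_{p,1}\leq\nu_{p,2}\leq\cdots$ be the list consisting of $s_p$ zeros followed by $\mu_{p,1}(U,g),\mu_{p,2}(U,g),\ldots$. If $U$ is connected, then $s_0=0$ and the $\nu_{0,k}$ are the nonzero Neumann eigenvalues of $U$.

\begin{theorem}
\label{thrm:Domain}
Suppose that $O$ has dimension $n\geq3$. There are smooth metrics $h_\ve$ on $O$, conformal to $g$ and equal to $g$ on $U$, such that the following hold as $\ve\to0$, for all $0\leq p\leq(n-3)/2$.
\begin{enumerate}
\item $\Vol(O,h_\ve)\to\Vol(U,g)$.
\item $\mu_{p,k}(O,h_\ve)\to\nu_{p,k}$ for every $k\geq1$.
\item Along a subsequence of any sequence $\ve\to0$, orthonormal coexact eigenforms of $h_\ve$ converge in $L^2\Omega^p(U)$ to orthonormal eigenforms of $U$ with eigenvalues $\nu_{p,k}$.
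\end{enumerate}
\end{theorem}
\begin{proof}
We first construct a compact operator $T$ that selects primitives, and use it to choose the metrics. We then prove the lower and upper bounds in (2). All operators, and all norms without the subscript $\ve$, refer to $g$.

Let $P$ be the orthogonal projection of $L^2\Omega^p(U)$ onto $Z_0^\perp$. By Lemma~\ref{lem:Primitive}, $Z_0^\perp$ is the orthogonal sum of $Z^p(U)^\perp$ and an $s_p$-dimensional subspace of $\ker\Delta$. So it has an orthonormal basis of smooth eigenforms $\psi_k$ with eigenvalues $\nu_{p,k}$. The operator
\[
T=G-F(1-P)RG
\]
is compact because $G=G_O$ is. For $\theta\in W^p(O)$, the form $Td\theta$ is \eqref{eq:Primitive} with $\alpha=PRGd\theta=PR\theta$, so
\begin{equation}
\label{eq:T}
Td\theta-\theta\in Z^p(O),\qquad RTd\theta=PR\theta.
\end{equation}
(For $p=0$ and $O,U$ connected, $Tdu$ is just $u$ minus its mean over $U$.)

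\emph{The metrics.} Let $0<\ve<1$. By \eqref{eq:SmallSets}, we can choose $0<t\leq\ve$ so that the layer $V=\{x\mid 0<\dist(x,U)<t\}$ satisfies $\|\one_VT\|^2\leq\ve^n$ in each degree $p$. Take a smooth function $f\colon O\to[\ve,1]$ equal to $1$ on $U$ and to $\ve$ outside $U\cup V$, and set $h_\ve=f^2g$. Then $f\to0$ pointwise off $U$, which gives (1). The $L^2$-norm of an $r$-form for $h_\ve$ is
\[
\|\theta\|_\ve^2=\int_Of^{n-2r}|\theta|^2\,dv_g.
\]

\emph{The lower bound.} For every $(p+1)$-form $\omega$ in $L^2$,
\[
\int_{O\smallsetminus U}f^{n-2p}|T\omega|^2\,dv_g
\leq\big(\ve^n+\ve^{n-2p}\|T\|^2\big)\|\omega\|^2
\leq C\ve^2\|\omega\|_\ve^2,
\]
since $\|\omega\|_\ve^2\geq\ve^{n-2p-2}\|\omega\|^2$. If $\theta\in W^p(O)$ is $h_\ve$-orthogonal to $Z^p(O)$, then $\|\theta\|_\ve\leq\|Td\theta\|_\ve$ by \eqref{eq:T}, and therefore
\begin{equation}
\label{eq:KeyDomain}
\|\theta\|_\ve^2\leq\|PR\theta\|^2+C\ve^2\|d\theta\|_\ve^2.
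\end{equation}
Write $\mu=\mu_{p,k}(O,h_\ve)$. In the span of the first $k$ coexact eigenforms of $h_\ve$, choose $\theta$ with $\|\theta\|_\ve=1$ and $PR\theta\perp\psi_1,\ldots,\psi_{k-1}$. Then
\[
\nu_{p,k}\|PR\theta\|^2\leq\|dPR\theta\|^2=\|Rd\theta\|^2\leq\|d\theta\|_\ve^2\leq\mu.
\]
Multiplying \eqref{eq:KeyDomain} by $\nu_{p,k}$ gives $\nu_{p,k}\leq(1+C\ve^2\nu_{p,k})\mu$. Hence $\liminf\mu\geq\nu_{p,k}$.

\emph{The upper bound.} Let $\psi$ be a unit vector in the span of $\psi_1,\ldots,\psi_k$. The $h_\ve$-distance from $E\psi$ to $Z^p(O)$ is at least $\dist(\psi,Z_0)=1$. Since $n-2p-2>0$, dominated convergence gives
\[
\|dE\psi\|_\ve^2=\|d\psi\|^2+\int_{O\smallsetminus U}f^{n-2p-2}|dE\psi|^2\,dv_g\leq\nu_{p,k}+o(1),
\]
uniformly on the unit sphere of this finite-dimensional span. By \eqref{eq:MinMax}, $\limsup\mu\leq\nu_{p,k}$. This proves (2).

\emph{The eigenforms.} Let $\theta_k$ be orthonormal coexact eigenforms of $h_\ve$. By \eqref{eq:KeyDomain} and (2), $\|PR\theta_k\|\to1$. Hence $(1-P)R\theta_k$ and the $h_\ve$-norm of $\theta_k$ off $U$ tend to zero. For each $k$, the forms $PR\theta_k$ are bounded in $W^p(U)\cap Z_0^\perp$, which embeds compactly in $L^2$. So along a diagonal subsequence the $R\theta_k$ converge to orthonormal forms $u_k\in Z_0^\perp$ with $\|du_k\|^2\leq\nu_{p,k}$. By induction on $k$, the form $u_k$ minimizes the Rayleigh quotient on the orthogonal complement of $u_1,\ldots,u_{k-1}$ in $Z_0^\perp$. It is therefore an eigenform with eigenvalue $\nu_{p,k}$.
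\end{proof}

\begin{remark}
In \cite[Definition 6.1]{FPS}, two quadratic forms have \emph{$N$-spectral defect} at most $\eta$ if they differ by at most $\eta$ in norm under some isometry between the spans of their first $N$ eigenvectors. Under the isometry that matches orthonormal eigenbases, this norm is the largest difference between corresponding eigenvalues. So (2) makes the defect arbitrarily small, the $s_p$ zeros being counted on the side of $U$ as in \cite{Jammes}. Thus Theorem~\ref{thrm:Domain} contains \cite[Theorems 6.5 and 7.1]{FPS}. The limits in parts (1) and (2) of the latter are printed with $O$ in place of $U$. We have stated them as in the theorem of Jammes that is being generalized there, which is the form that the proof and the applications in \cite{FPS} concern.
\end{remark}

\section{Collapsing connected sums}
\label{sec:Sums}

Let $(O,g)$ be a closed Riemannian orbifold of dimension $n\geq2$. Let $x_0$ be a nonsingular point or an isolated singular point, with isotropy group $\Gamma$. For small $r$, normal coordinates identify the ball $B_r$ about $x_0$ with $\{|x|<r\}/\Gamma$. Set
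\[
U_\ve=O\smallsetminus B_\ve,\qquad A=\{1\leq|x|\leq2\}/\Gamma.
\]
Let $K$ be an orbifold containing $A$ as a collar of its boundary $\partial K=\{|x|=2\}/\Gamma$, with compatible orientation. Form the closed orbifold $O_\ve=U_\ve\cup K$ by identifying $x\in A$ with $\ve x\in U_\ve$. If $\Gamma$ is trivial and $K$ is a closed orbifold $O_2$ with a ball removed, then $O_\ve$ is the connected sum of $O$ and $O_2$.

\begin{definition}
Fix a metric $\hat g$ on $K$. A family of continuous metrics $g_\ve$ on $O_\ve$ is \emph{collapsing} if $g_\ve=g$ on $U_\ve$ and $c^{-1}\ve^2\hat g\leq g_\ve\leq c\,\ve^2\hat g$ on $K$, with $c$ independent of $\ve$.
\end{definition}

The piecewise smooth metrics of \cite[Section 8]{FPS}, given by $g$ on $U_\ve$ and by $\ve^2g_2$ on the second summand, form a collapsing family. Smooth collapsing families always exist. Indeed, in the dilated coordinates $\ve^{-2}g$ converges to the Euclidean metric, so we may prolong the collar $A$ slightly into $K$ and join $g$ to $\ve^2\hat g$ there with a fixed cutoff function. The orbifold $(O,g)$ is itself an example, with $K$ the ball $D=\{|x|\leq2\}/\Gamma$.

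\subsection{Collapsing for functions and forms}

\begin{lemma}
\label{lem:Filling}
Let $0\leq p\leq n-2$ and $\alpha\in W^p(A)$, and take norms with respect to a collapsing family $g_\ve$.
\begin{enumerate}
\item The form $\alpha$ has an extension $\tilde\alpha\in W^p(K)$ with $\|d\tilde\alpha\|_K\leq C\|d\alpha\|_A$.
\item If $\theta\in W^p(K)$ and $d\theta=d\alpha$ on $A$, then $\alpha$ has an extension $\theta'\in W^p(K)$ with $d\theta'=d\theta$ and $\|\theta'\|_K\leq C(\|\alpha\|_A+\ve\|d\theta\|_K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $H^p_{dR}(A)=H^p_{dR}(S^{n-1})^\Gamma$ consists of the constants if $p=0$ and vanishes if $1\leq p\leq n-2$. So Lemma~\ref{lem:Primitive} applies to $A\subset(K,\hat g)$ with $Z_0=Z^p(A)$. Take
\[
\tilde\alpha=EG_Ad\alpha+F(\alpha-G_Ad\alpha),
\]
and define $\theta'$ by \eqref{eq:Primitive}. The operators involved are bounded, so both estimates hold for the metric $\hat g$ with $1$ in place of $\ve$. Passing from $\hat g$ to $g_\ve$ multiplies the norm of an $r$-form by $\ve^{n/2-r}$, up to bounded factors. This gives the estimates as stated.
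\end{proof}

\begin{theorem}
\label{thrm:Sum}
For every collapsing family $g_\ve$, every $0\leq p\leq n$, and every $k\geq1$,
\[
\lim_{\ve\to0}\lambda_{p,k}(O_\ve,g_\ve)=\lambda_{p,k}(O,g).
\]
\end{theorem}
\begin{proof}
Since $\mu_{n-1,k}=\mu_{0,k}$, it suffices to show that $\mu_{p,k}(O_\ve,g_\ve)\to\mu_{p,k}(O,g)$ for $p\leq n-2$. Below, $G$ and the eigenforms $\varphi_j$ are those of $(O,g)$.

\emph{The lower bound.} By \eqref{eq:SmallSets},
\[
\tau_\ve=\|\one_{B_{2\ve}}G\|+\|G\one_{B_{2\ve}}\|\to0.
\]
Let $\theta\in W^p(O_\ve)$ be orthogonal to $Z^p(O_\ve)$. Put $\omega=d\theta$, and let $\omega_0$ be the form on $O$ equal to $\omega$ on $U_\ve$ and to zero on $B_\ve$. Lemma~\ref{lem:Filling}(1), applied to the ball $D$, extends $\theta|_{U_\ve}$ to a form $\tilde\theta\in W^p(O)$ with $\|d\tilde\theta\|\leq C\|\omega\|$. Let $\alpha=Gd\tilde\theta$. Since $d\tilde\theta-\omega_0$ vanishes outside $B_\ve$,
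\[
\|\alpha\|\leq\|G\omega_0\|+C\tau_\ve\|\omega\|,\qquad
\|\alpha\|_{B_{2\ve}}\leq C\tau_\ve\|\omega\|.
\]
On $U_\ve$ we have $d\alpha=\omega$. So Lemma~\ref{lem:Filling}(2), applied to $K$, extends $\alpha|_{U_\ve}$ to a primitive $\theta'$ of $\omega$ on $O_\ve$ with $\|\theta'\|_K\leq C(\tau_\ve+\ve)\|\omega\|$. As $\theta$ is the primitive of least norm,
\begin{equation}
\label{eq:KeySum}
\|\theta\|\leq\|\theta'\|\leq\|G\omega_0\|+C(\tau_\ve+\ve)\|\omega\|.
\end{equation}
The form $\omega_0$ depends linearly on $\theta$. Hence we can choose $\theta\neq0$ in the span of the first $k$ coexact eigenforms of $O_\ve$ so that $\omega_0\perp d\varphi_1,\ldots,d\varphi_{k-1}$. Dividing \eqref{eq:KeySum} by $\|\omega\|$ and using \eqref{eq:Singular}, we obtain
\[
\mu_{p,k}(O_\ve,g_\ve)^{-1/2}\leq\mu_{p,k}(O,g)^{-1/2}+C(\tau_\ve+\ve).
\]

\emph{The upper bound.} Fix a smooth function $\rho$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Set $\chi=\rho(\log|x|/\log\ve)$ near $x_0$ and $\chi=1$ elsewhere. Then $\chi$ vanishes near $\overline{B_\ve}$, and $\chi\to1$ in $H^1(O)$ because
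\[
\|d\chi\|^2\leq C|\log\ve|^{-2}\int_{\ve^{2/3}}^{\ve^{1/3}}r^{n-3}\,dr\to0.
\]
Let $\varphi=\sum_{j\leq k}a_j\varphi_j$ be a unit vector. It equals $\delta\beta$ for the smooth form $\beta=\sum_{j\leq k}a_j\mu_{p,j}^{-1}d\varphi_j$. The forms $\chi\varphi$ and $\delta(\chi\beta)$ both tend to $\varphi$ in $L^2$. Extend them by zero from $U_\ve$ to $O_\ve$, where $\delta(\chi\beta)$ is orthogonal to $Z^p(O_\ve)$. Then
\[
\dist(\chi\varphi,Z^p(O_\ve))\geq\|\delta(\chi\beta)\|-\|\chi\varphi-\delta(\chi\beta)\|\to1,
\]
while $\|d(\chi\varphi)\|^2\to\|d\varphi\|^2\leq\mu_{p,k}(O,g)$. Both limits are uniform in $\varphi$, so \eqref{eq:MinMax} gives $\limsup\mu_{p,k}(O_\ve,g_\ve)\leq\mu_{p,k}(O,g)$.
\end{proof}

For a smooth collapsing family and $p=0$, Theorem~\ref{thrm:Sum} gives \cite[Theorem 8.1]{FPS}. In \cite[Theorems 8.4 and 8.7]{FPS}, the radius $\ve$ is fixed in advance and both metrics may change off $U_\ve$. These statements are the following.

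\begin{corollary}
Let $n\geq3$, and fix $\ve$, $\eta>0$, and $N$. There are smooth metrics $h$ on $O_\ve$ and $h'$ on $O$, both equal to $g$ on $U_\ve$, such that
\[
|\lambda_{p,k}(O_\ve,h)-\lambda_{p,k}(O,h')|<\eta
\qquad\text{for }0\leq p\leq(n-3)/2\text{ and }1\leq k\leq N.
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:Filling}(1), closed $p$-forms on $U_\ve$ extend to closed forms on $O_\ve$ and on $O$. So $s_p=0$ for both inclusions. Apply Theorem~\ref{thrm:Domain} to each, starting from a smooth metric that extends $g|_{U_\ve}$. Both spectra then converge to the $\lambda_{p,k}(U_\ve,g)$.
\end{proof}

\subsection{Orbifolds and manifolds with nearby spectra}

We finish with the consequences drawn in \cite[Theorems 8.2, 8.3, 8.5, 8.6, 8.8, and 8.9]{FPS}. They now hold in all degrees at once and with a fixed limit metric.

\begin{corollary}
Let $(O,g)$ be a closed oriented Riemannian orbifold of dimension $n\geq2$. In each of the following cases there is a sequence of closed oriented $n$-dimensional orbifolds $(O^\ell,h^\ell)$, with smooth metrics, such that $\lambda_{p,k}(O^\ell,h^\ell)\to\lambda_{p,k}(O,g)$ for all $p$ and $k$.
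\begin{enumerate}
\item $O$ is a manifold, and every $O^\ell$ has singular points.
\item $O$ has exactly one singular point, and every $O^\ell$ is a manifold.
\end{enumerate}
Orbifolds $O$ as in \textup{(2)} exist in every even dimension.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thrm:Sum} to a smooth collapsing family. For (1), let $K$ be the complement of a small nonsingular ball in $S^n/\Z_2$, where $\Z_2$ acts by a half-turn in a coordinate plane. For (2), let $x_0$ be the singular point, and let $K$ be a copy of the manifold $O\smallsetminus B_r$ with its orientation reversed. The weighted projective spaces $\mathbb{CP}(1,\ldots,1,s)$ with $s\geq2$ have exactly one singular point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT}
C. Ann\'e and J. Takahashi, \emph{$p$-spectrum and collapsing of connected sums}. Trans. Amer. Math. Soc. \textbf{364} (2012), 1711--1735.

\bibitem{BORS}
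A. Bisterzo, R. Ognibene, P. Roychowdhury, and G. Siclari, \emph{On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications}, preprint, \texttt{arXiv:2608.16788}, 2026.

\bibitem{BL}
J. Br\"uning and M. Lesch, \emph{Hilbert complexes}. J. Funct. Anal. \textbf{108} (1992), 88--132.

\bibitem{CE}
B. Colbois and A. El Soufi, \emph{Spectrum of the Laplacian with weights}. Ann. Global Anal. Geom. \textbf{55} (2019), 149--180.

\bibitem{CdV}
Y. Colin de Verdi\`ere, \emph{Sur la multiplicit\'e de la premi\`ere valeur propre non nulle du laplacien}. Comment. Math. Helv. \textbf{61} (1986), 254--270.

\bibitem{Dodziuk}
J. Dodziuk, \emph{Eigenvalues of the Laplacian on forms}. Proc. Amer. Math. Soc. \textbf{85} (1982), 437--443.

\bibitem{FPS}
C. Farsi, E. Proctor, and C. Seaton, \emph{Approximating orbifold spectra using collapsing connected sums}, \texttt{arXiv:1611.07676}.

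\bibitem{Friedrichs}
K. O. Friedrichs, \emph{Differential forms on Riemannian manifolds}. Comm. Pure Appl. Math. \textbf{8} (1955), 551--590.

\bibitem{Jammes}
P. Jammes, \emph{Prescription de la multiplicit\'e des valeurs propres du laplacien de Hodge-de Rham}. Comment. Math. Helv. \textbf{86} (2011), 967--984.

\bibitem{Longa}
E. Longa, \emph{Extremal metrics for the $G$-invariant Steklov eigenvalues}, preprint, \texttt{arXiv:2611.22168}, 2026.

\bibitem{McGowan}
J. McGowan, \emph{The $p$-spectrum of the Laplacian on compact hyperbolic three manifolds}. Math. Ann. \textbf{297} (1993), 725--745.

\bibitem{RT}
J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}. J. Funct. Anal. \textbf{18} (1975), 27--59.

\bibitem{Schwarz}
G. Schwarz, \emph{Hodge decomposition---a method for solving boundary value problems}. Lecture Notes in Mathematics, 1607. Springer-Verlag, Berlin, 1995.

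\bibitem{Takahashi}
J. Takahashi, \emph{Collapsing of connected sums and the eigenvalues of the Laplacian}. J. Geom. Phys. \textbf{40} (2002), 201--208.

\bibitem{Taylor}
M. Taylor, \emph{Partial differential equations I. Basic theory}. Second edition. Applied Mathematical Sciences, 115. Springer, New York, 2011.

\end{thebibliography}

\end{document}
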